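\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{\bf\Large A short proof that the tight $5$-cycle minus one edge\\
has Tur\'an density $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_\ell^{3-}$ be the $3$-uniform \textbf{tight $\ell$-cycle minus one edge}.
Bodn\'ar--Le\'on--Liu--Pikhurko and Lidick\'y--Mattes--Pfender used large flag
algebra computations to show that its Tur\'an density is $1/4$ for $\ell=5$, and
hence for all $\ell\ge5$ with $3\nmid\ell$. We give a short proof by double
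counting, which needs neither a computer nor a stability argument.
\end{abstract}

\section{Introduction}

A \textbf{$3$-graph} $\cH$ is a set of triples, called \textbf{edges}, from a
finite vertex set $V(\cH)$. It is \textbf{$\cF$-free} if none of its subgraphs is
isomorphic to a member of the family $\cF$. The largest size of an $n$-vertex
$\cF$-free $3$-graph is the \textbf{Tur\'an number} $\ex(n,\cF)$. As shown by
Katona--Nemetz--Simonovits~\cite{KNS64}, the ratio $\ex(n,\cF)/\binom n3$
converges as $n\to\infty$. Its limit $\pi(\cF)$ is the \textbf{Tur\'an density}
of $\cF$; see Keevash~\cite{Kee11} for background.

For $\ell\ge4$, the \textbf{tight $\ell$-cycle minus one edge} $C_\ell^{3-}$ has
as its edges the $\ell-1$ triples of consecutive terms of the sequence
$1,2,\dots,\ell,1$. Writing $uvw$ for $\{u,v,w\}$, we thus have
\[
C_5^{3-}=\{123,\ 234,\ 345,\ 451\}.
\]
The $3$-graph $C_4^{3-}$, which consists of three edges on four vertices, is also
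denoted by $K_4^{3-}$.

When $3\mid\ell$, the theorem of Erd\H{o}s~\cite{Erd64} on $3$-partite $3$-graphs
gives $\pi(C_\ell^{3-})=0$. For the other lengths, the following well-known
construction (see~\cite{MPS11}) gives $\pi(C_\ell^{3-})\ge\frac14$. Let $\cT_0$ be
a single vertex. To form $\cT_{k+1}$, take three disjoint copies of $\cT_k$, whose
vertex sets we call \textbf{parts}, and add all \textbf{transversal} triples, that
is, those with one vertex in each part.

Mubayi--Pikhurko--Sudakov~\cite[Conjecture~8]{MPS11} conjectured that this lower
bound is sharp for $\ell=5$. Balogh--Luo~\cite{BL24} proved that it is sharp for
all large $\ell$ with $3\nmid\ell$. The conjecture itself was settled
independently by Lidick\'y--Mattes--Pfender~\cite{LMP24} and
Bodn\'ar--Le\'on--Liu--Pikhurko~\cite{BLLP24}. The purpose of this note is to give
an elementary proof of their result.

\begin{theorem}[\cite{BLLP24,LMP24}]\label{THM:density}
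The Tur\'an density of $C_5^{3-}$ equals $\frac14$.
\end{theorem}

As in those papers, the longer cycles are then handled by a standard blowup
argument.

\begin{corollary}[\cite{BLLP24,LMP24}]\label{COR:long}
If $\ell\ge5$ and $3\nmid\ell$, then $\pi(C_\ell^{3-})=\frac14$.
\end{corollary}

We deduce Theorem~\ref{THM:density} from the following bound, which holds for
every $n$ and is attained by $\cT_k$ when $n=3^k$.

\begin{theorem}\label{THM:finite}
A $\{K_4^{3-},C_5^{3-}\}$-free $3$-graph on $n$ vertices has at most
$\frac14\binom{n+1}{3}=\frac{n^3-n}{24}$ edges.
\end{theorem}

Balogh--Luo~\cite[Section~3]{BL24} obtained the same bound, by counting cyclic
triangles in tournaments, when the homomorphic images of \emph{all} $C_\ell^{3-}$
with $3\nmid\ell$ are forbidden. The optimality of $\cT_k$ among
$\{K_4^{3-},C_5^{3-}\}$-free $3$-graphs is noted in~\cite{LMP24} as a consequence
of the computer-assisted results there.

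Both earlier proofs of Theorem~\ref{THM:density} rely on the flag algebras of
Razborov~\cite{Raz07}. They first pass to $3$-graphs that are also
$K_4^{3-}$-free, as we do. They then find a vertex partition resembling the top
level of $\cT_k$, control the triples that disagree with it, and recurse into the
parts. In~\cite{BLLP24}, this takes three computer-generated certificates and the
Hypergraph Removal Lemma.

Our proof does not look for a partition. It rests on two observations about a
$\{K_4^{3-},C_5^{3-}\}$-free $3$-graph. Assign to each vertex $u$ the triples
$uvw$ such that $v$ and $w$ have a common neighbour in the link of $u$.
\begin{enumerate}
\item Up to a linear error term, the number of triples assigned to $u$ is at least
the degree of $u$ (Lemma~\ref{LEM:paths}).
\item No edge is assigned to a vertex, and no triple is assigned to two vertices
(Claim~\ref{CLAIM:disjoint}).
\end{enumerate}
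So there are asymptotically at least three non-edges for every edge, which is the
required bound.

The first observation is a lemma of F\"uredi~\cite{Fur92} from his work on minimal
graphs of diameter~$2$. It has been used for triple systems by
Frankl--F\"uredi--Goorevitch--Holzman--Simonyi~\cite[Lemma~16]{FFGHS24}. A similar
count, due to Graham, supplies constraints for the flag algebra calculations on the
full tight $5$-cycle; see~\cite[Lemma~10]{DLPV26}. Our contribution is to combine
F\"uredi's lemma with the second observation.

\section{Preliminaries}

We identify graphs, like $3$-graphs, with their edge sets. The \textbf{link} of a
vertex $u$ of a $3$-graph $\cH$ is the graph $L_{\cH}(u):=\{vw: uvw\in\cH\}$ on
$V(\cH)\setminus\{u\}$, and the \textbf{degree} of $u$ is
$d_{\cH}(u):=|L_{\cH}(u)|$. We write $\cH[S]$ for the subgraph induced by a vertex
set $S$. If $\cH$ has $n\ge3$ vertices, then its \textbf{edge density} is
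$\rho(\cH):=|\cH|/\binom n3$.

For a graph $G$, let $P(G)$ be the graph on $V(G)$ in which two distinct vertices
are adjacent when they have a common neighbour in $G$. F\"uredi states the next
lemma in terms of the complement of $P(G)$. We include a proof for completeness.

\begin{lemma}[F\"uredi~\cite{Fur92}]\label{LEM:paths}
Every graph $G$ on $m$ vertices satisfies $|P(G)|\ge|G|-\frac m2$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices, since deleting them only
strengthens the inequality. Let $d(x)$ and $p(x)$ be the degrees of a vertex $x$
in $G$ and in $P(G)$, respectively. If $xy\in G$, then $x$ is adjacent in $P(G)$
to all the other $G$-neighbours of $y$, so $p(x)+1\ge d(y)$. Averaging over the
$d(x)$ choices of $y$ and then summing over $x$, we get
\[
2|P(G)|+m
\ \ge\ \sum_{x\in V(G)}\ \sum_{y:\,xy\in G}\frac{d(y)}{d(x)}
\ =\ \sum_{xy\in G}\left(\frac{d(y)}{d(x)}+\frac{d(x)}{d(y)}\right)
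\ \ge\ 2|G|. \qedhere
\]
\end{proof}

We also verify the known properties of the construction.

\begin{fact}\label{FACT:construction}
The $3$-graph $\cT_k$ has $n=3^k$ vertices and $\frac{n^3-n}{24}$ edges, and it is
$C_\ell^{3-}$-free whenever $\ell\ge4$ and $3\nmid\ell$. In particular,
$\pi(C_\ell^{3-})\ge\frac14$ for these $\ell$.
\end{fact}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The edge count follows from
$n^3+3\cdot\frac{n^3-n}{24}=\frac{(3n)^3-3n}{24}$.

Suppose that a sequence $v_1,\dots,v_\ell,v_{\ell+1}=v_1$ traces a copy of
$C_\ell^{3-}$ in $\cT_{k+1}$. Two edges that share a pair of vertices either lie
inside the same part or are both transversal. By induction the copy does not lie
inside a part, so all its edges are transversal. Then $v_i$ and $v_j$ are in the
same part exactly when $i\equiv j\pmod 3$, and $v_{\ell+1}=v_1$ forces
$3\mid\ell$, a contradiction.
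\end{proof}

\section{Proof of Theorem~\ref{THM:finite}}

This section contains the main counting argument.

\begin{proof}[Proof of Theorem~\ref{THM:finite}]
Let $\cH$ be a $\{K_4^{3-},C_5^{3-}\}$-free $3$-graph on a set $V$ of $n$
vertices. For $u\in V$, define
\[
\cP_u:=\big\{\,uvw:\ vw\in P(L_{\cH}(u))\,\big\}.
\]
Since $L_{\cH}(u)$ has $n-1$ vertices, Lemma~\ref{LEM:paths} gives
\begin{equation}\label{equ:size}
|\cP_u|\ge d_{\cH}(u)-\frac{n-1}{2}.
\end{equation}

\begin{claim}\label{CLAIM:disjoint}
The $n+1$ families $\cH$ and $\cP_u$, $u\in V$, are pairwise disjoint.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:disjoint}]
Let $uvw\in\cP_u$, so that $uvx,uwx\in\cH$ for some $x\notin\{u,v,w\}$. Then
$uvw\notin\cH$, as otherwise $uvw,uvx,uwx$ form a copy of $K_4^{3-}$.

Suppose that $uvw$ also lies in $\cP_z$ for some $z\ne u$. Every member of $\cP_z$
contains $z$, so by symmetry we may take $z=v$. Then $uvy,vwy\in\cH$ for some
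$y\notin\{u,v,w\}$. Altogether,
\begin{equation}\label{equ:cycle}
wxu,\quad xuv,\quad uvy,\quad vyw\ \in\ \cH.
\end{equation}
If $x\ne y$, then these edges form a copy of $C_5^{3-}$, traced by $w,x,u,v,y,w$.
If $x=y$, then $uvx,uwx,vwx$ form a copy of $K_4^{3-}$. Both cases are impossible.
\end{proof}

By Claim~\ref{CLAIM:disjoint}, inequality~\eqref{equ:size} and the identity
$\sum_{u\in V}d_{\cH}(u)=3|\cH|$, we have
\[
\binom n3\ \ge\ |\cH|+\sum_{u\in V}|\cP_u|\ \ge\ 4|\cH|-\binom n2 .
\]
Hence $4|\cH|\le\binom n3+\binom n2=\binom{n+1}3$, as required.
\end{proof}

\section{Proofs of Theorem~\ref{THM:density} and Corollary~\ref{COR:long}}

It remains to drop the assumption of $K_4^{3-}$-freeness. This is an instance of
supersaturation, but it is just as quick to argue directly. We use the observation
from~\cite{LMP24} that a $C_5^{3-}$-free $3$-graph has few copies of $K_4^{3-}$.

\begin{proof}[Proof of Theorem~\ref{THM:density}]
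The lower bound is given by Fact~\ref{FACT:construction}. For the upper bound, fix
$m\ge4$ and let $\cH$ be a $C_5^{3-}$-free $3$-graph on $n\ge m$ vertices.

Every copy of $K_4^{3-}$ in $\cH$ has the form $\{uvx,uwx,vwx\}$. For a given
triple $uvw$ there is at most one such vertex $x$, because two distinct ones, $x$
and $y$, would yield the copy of $C_5^{3-}$ in~\eqref{equ:cycle}. Thus $\cH$ has at
most $\binom n3$ copies of $K_4^{3-}$.

Let $S$ be a uniformly random set of $m$ vertices. The probability that $\cH[S]$
contains a copy of $K_4^{3-}$ is at most
$\binom n3\binom m4/\binom n4=\frac{4}{n-3}\binom m4$. When it contains none,
Theorem~\ref{THM:finite} gives $\rho(\cH[S])\le\frac{m+1}{4(m-2)}$. Therefore
\[
\rho(\cH)=\mathbb{E}\,\rho(\cH[S])\le\frac{m+1}{4(m-2)}+\frac{4}{n-3}\binom m4 .
\]
Taking first $n\to\infty$ and then $m\to\infty$ gives $\pi(C_5^{3-})\le\frac14$.
\end{proof}

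For the corollary, recall that the \textbf{$k$-blowup} $F^{(k)}$ of a $3$-graph
$F$ has vertex set $V(F)\times\{1,\dots,k\}$, and three of its vertices form an
edge when their first coordinates form an edge of $F$. We use the standard fact
that $\pi(F^{(k)})=\pi(F)$ for every $F$ and every $k\ge1$;
see~\cite[Theorem~2.2]{Kee11}. The reduction below is of the same kind as the one
in~\cite{BL24}.

\begin{proof}[Proof of Corollary~\ref{COR:long}]
Again, Fact~\ref{FACT:construction} gives the lower bound. For the upper bound, we
find a sequence $a_1,\dots,a_\ell,a_1$ in which every three consecutive terms form
an edge of $C_5^{3-}$. For $\ell=5$ and $\ell=7$, take
\[
1,2,3,4,5,1\qquad\text{and}\qquad 1,3,2,4,3,5,4,1,
\]
respectively. Placing an extra copy of $a_1,a_2,a_3$ at the front increases $\ell$
by $3$, so such a sequence exists for every $\ell\ge5$ with $3\nmid\ell$. The map
$i\mapsto(a_i,i)$ embeds $C_\ell^{3-}$ into the $\ell$-blowup of $C_5^{3-}$. Hence
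$\pi(C_\ell^{3-})\le\pi(C_5^{3-})=\frac14$.
\end{proof}

\section{Concluding remarks}

Both steps in the proof of Theorem~\ref{THM:finite} are tight for $\cT_k$. Each
link is a vertex-disjoint union of balanced complete bipartite graphs, one for each
level of the construction, so equality holds in Lemma~\ref{LEM:paths}. Also, each
non-edge lies in exactly one family $\cP_u$. In this way a single count deals with
all levels at once.

A triple needs only one witness $x$ to belong to $\cP_u$, so the sizes of these
families are not defined in terms of subgraph densities. This may explain why the
direct flag algebra calculations in~\cite{BLLP24,LMP24} give bounds slightly above
$\frac14$.

The papers~\cite{BLLP24,LMP24} also contain results on the structure of extremal
and near-extremal $3$-graphs, which determine $\ex(n,C_5^{3-})$ up to $O(n)$. We
have not reproved these further results here.

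\begin{thebibliography}{99}

\bibitem{BL24}
J.~Balogh and H.~Luo,
\emph{Tur\'an density of long tight cycle minus one hyperedge},
Combinatorica \textbf{44} (2024), 949--976.

\bibitem{BLLP24}
L.~Bodn\'ar, J.~Le\'on, X.~Liu, and O.~Pikhurko,
\emph{The Tur\'an density of the tight $5$-cycle minus one edge},
arXiv:2412.21011 (2024).

\bibitem{DLPV26}
M.~Dvo\v{r}\'ak, B.~Lidick\'y, F.~Pfender, and J.~Volec,
\emph{The codegree-squared density of tight cycles},
arXiv:2612.00820 (2026).

\bibitem{Erd64}
P.~Erd\H{o}s,
\emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FFGHS24}
P.~Frankl, Z.~F\"uredi, I.~Goorevitch, R.~Holzman, and G.~Simonyi,
\emph{Triangle-free triple systems},
arXiv:2405.16452 (2024).

\bibitem{Fur92}
Z.~F\"uredi,
\emph{The maximum number of edges in a minimal graph of diameter $2$},
J. Graph Theory \textbf{16} (1992), 81--98.

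\bibitem{KNS64}
G.~Katona, T.~Nemetz, and M.~Simonovits,
\emph{On a problem of Tur\'an in the theory of graphs},
Mat. Lapok \textbf{15} (1964), 228--238.

\bibitem{Kee11}
P.~Keevash,
\emph{Hypergraph Tur\'an problems},
Surveys in Combinatorics 2011, London Math. Soc. Lecture Note Ser. \textbf{392},
Cambridge Univ. Press, 2011, 83--139.

\bibitem{LMP24}
B.~Lidick\'y, C.~Mattes, and F.~Pfender,
\emph{The hypergraph Tur\'an densities of tight cycles minus an edge},
arXiv:2409.14257 (2024).

\bibitem{MPS11}
D.~Mubayi, O.~Pikhurko, and B.~Sudakov,
\emph{Hypergraph Tur\'an problem: some open questions},
AIM workshop problem list, 2011.

\bibitem{Raz07}
A.~Razborov,
\emph{Flag algebras},
J. Symbolic Logic \textbf{72} (2007), 1239--1282.

\end{thebibliography}

\end{document}
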